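\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Quadratic sequences of powers: least genus and gonality]{Quadratic sequences of powers and curves of least genus and gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{n,k}$ be the surface of sequences of $n$ numbers whose $k$-th powers have constant second differences. Garcia-Fritz bounded the genus of its non-trivial curves from below by a linear function of $n$. We prove that the genus, and even the gonality, grow exponentially.

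For every $k\geq 2$ we find the least gonality up to an absolute constant factor, and the least genus exactly when $n$ is even. For all $n\geq(800k)^3$ we find both minima exactly, together with all the curves attaining them. As a consequence, non-constant $y$-arithmetic progressions on $y^2=x^k+b$, with $k\geq3$, over a complex function field of gonality $\gamma$ have length at most $2\log_k(20\gamma)+4$, whatever the genus.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns algebraic families of sequences $x_1^k,\ldots,x_n^k$ with constant second differences, where $k\geq2$. Such a sequence consists of the values at $1,\ldots,n$ of a polynomial of degree at most two. Up to scaling, the tuples $(x_i)$ are the points of the surface
$$X_{n,k}\subseteq\PP^{n-1}:\qquad x_i^k-3x_{i+1}^k+3x_{i+2}^k=x_{i+3}^k\quad(1\leq i\leq n-3).$$
For $k=2$ these surfaces were introduced by Browkin and Brzezinski \cite{BB}. They contain the lines $x_i=\pm(\alpha i+\beta)$, which we call \emph{trivial}. For $k\geq 3$ no curve is called trivial. The case $k=3$ governs Mohanty's problem \cite{Moh} on arithmetic progressions in the $y$-coordinates of points of $y^2=x^3+b$.

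We work over $\CC$. Curves are reduced and irreducible, and their \emph{genus} and \emph{gonality} are those of the normalization.

The main theorem of Garcia-Fritz \cite{GF} states that $X_{n,k}$ has no non-trivial curve of genus at most $g$ when
\begin{equation}\label{old}
n>\frac{4\max\{g,1\}+1}{k-1}+5.
\end{equation}
Her proof develops the method of symmetric differentials that Vojta \cite{V} applied to B\"uchi's problem. On closely related surfaces this method gives better additive constants (see \cite{V}, \cite{GF2}, and also \cite{GU}), but the dependence on $g$ remains linear. Multiplicative bounds for the degree and gonality of curves on \emph{general} complete intersections are due to Chen, Church and Zhao \cite{CCZ}. They do not apply to the special surfaces $X_{n,k}$. One is led to the following question.

\begin{problem}\label{prob}
What are the least genus and the least gonality of a non-trivial curve on $X_{n,k}$, and which curves attain them?
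\end{problem}

There are natural candidates. Let $c=n+1$ if $n$ is even, and let $c\in\{n,n+1,n+2\}$ if $n$ is odd. A curve on $X_{n,k}$ is \emph{symmetric} if, for one such $c$, it satisfies $x_i^k=x_j^k$ whenever $i+j=c$. Throughout, we write
$$m=\lceil n/2\rceil,\qquad g_r=1+\tfrac12k^{r-2}\big((r-2)(k-1)-2\big).$$
For $n\geq5$, symmetric curves have degree $k^{m-2}$, genus $g_m$ and gonality $(k-1)k^{m-3}$. For $(n,k)=(8,2)$ they are the elliptic curves behind Allison's sequences of eight squares \cite{All}.

Our main result solves Problem \ref{prob} for every $k$ and all large $n$.

\begin{theorem}\label{main}
Let $k\geq2$ and $n\geq(800k)^3$. Every non-trivial curve on $X_{n,k}$ has genus at least $g_m$ and gonality at least $(k-1)k^{m-3}$. Equality holds in either bound if and only if the curve is symmetric.
\end{theorem}

Little is lost when $n$ is arbitrary. Put
$$s_n=\frac{(n-4)(k-1)}{2},\qquad d_n=\begin{cases}k^{m-2}&\text{if $n$ is even,}\\ \frac{k+1}{2}\,k^{m-3}&\text{if $n$ is odd.}\end{cases}$$

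\begin{theorem}\label{alln}
Let $k\geq2$ and $n\geq5$. A non-trivial curve on $X_{n,k}$ has degree at least $d_n$ and gonality at least $d_n/20$. If $s_n\geq2$, then its genus $g$ satisfies
$$2g-2\geq(s_n-2)d_n.$$
For every even $n\geq6$, the least genus of a non-trivial curve is exactly $g_m$.
\end{theorem}

For example, \eqref{old} gives $g\geq8$ for curves on $X_{20,3}$, while the least genus is $45928$. In general, \eqref{old} is replaced by the following logarithmic condition.

\begin{theorem}\label{threshold}
Let $k\geq2$ and $g\geq0$, and let $r\geq3$ be the least integer with $g_r>g$. The surface $X_{2r-2,k}$ has a non-trivial curve of genus at most $g$, and $X_{n,k}$ has none for $n\geq2r$. If $2r-1\geq(800k)^3$, then $X_{2r-1,k}$ has none either.
\end{theorem}

Theorem \ref{main} comes from a classification which reaches well beyond the minimum. Let $\PP^2$ be the plane of polynomials $q(T)$ of degree at most two, and let $Q\subseteq\PP^2$ be the conic of squares. Interpolating $x_1^k,\ldots,x_n^k$ defines a morphism $\rho:X_{n,k}\to\PP^2$.

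\begin{theorem}\label{class}
Let $t\geq100$ be an integer and let $n\geq(8tk)^3$. If $C\subseteq X_{n,k}$ is a curve of gonality at most $k^{(n+t)/2}$, then $\rho(C)$ is a line or the conic $Q$.
\end{theorem}

The curves above lines and above $Q$ are listed in Section \ref{special}.

Since we control the gonality, we obtain bounds over function fields which do not involve the genus. Following \cite{GF}, a \emph{$y$-arithmetic progression} on $y^2=x^k+b$ is a sequence of points $(x_j,y_j)$ with $y_j=\alpha j+\beta$ and $\alpha\neq0$. We call it \emph{constant} if some scaling $(x,y)\mapsto(\lambda x,\mu y)$ with $\lambda^k=\mu^2\neq0$ turns it into a sequence of complex points.

\begin{theorem}\label{ffield}
Let $K$ be an extension of $\CC(z)$ of degree $\gamma$, and let $n>2\log_k(20\gamma)+4$.
\begin{itemize}
\item If the $k$-th powers of $f_1,\ldots,f_n\in K$ have constant second differences, then either $(f_j)$ is proportional to a sequence of complex numbers, or $k=2$ and $f_j=\pm(\alpha j+\beta)$ with $\alpha,\beta\in K$.
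\item If $k\geq3$ and $b\in K^*$, then every $K$-rational $y$-arithmetic progression of length $n$ on $y^2=x^k+b$ is constant.
\end{itemize}
\end{theorem}

The symmetric curves show that the first assertion fails if the factor $20$ is deleted.

We do not settle Problem \ref{prob} completely for $n<(800k)^3$. In that range we find the least gonality only within a factor $40$, and for odd $n$ a gap remains between $g_m$ and the genus bound of Theorem \ref{alln}. Remark \ref{ico} shows an obstruction to closing it by the present arguments.

\section{Outline of the method}

The morphism $\rho$ is branched along $n$ tangent lines to $Q$. As in \cite{V}, \cite{GF} and \cite{GU}, the differential equation of these tangent lines bounds the genus of a curve from below by a multiple of its degree. This step is essentially known. The resulting canonical degree is about that of a complete intersection of $n/2-2$ hypersurfaces of degree $k$. We then proceed as follows.
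\begin{itemize}
\item We forget coordinates one at a time. Any loss of genus due to ramification is paid for by a proportional loss of degree and of gonality (Section \ref{proj}).
\item Once the canonical degree of the curve exceeds that of the surface, the Hodge index theorem bounds its degree, and Bogomolov's inequality bounds its gonality (Section \ref{bog}). This gives Theorem \ref{alln}.
\item For Theorem \ref{class} we stop projecting earlier, and apply the same inequalities to the union of a thickening of the curve with many of its Galois translates (Section \ref{trans}).
\end{itemize}

The use of kernel sheaves in the second step goes back to Lazarsfeld \cite{Laz}. The shape of Proposition \ref{kernel} was suggested by the nef divisors on Hilbert schemes of points in \cite{BM} and \cite{BH}, although our proof only needs slope stability. The weighting of translates in the third step is borrowed from spectral bounds for codes \cite{FT}.

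Besides standard facts on curves and surfaces, we use two results from the literature.

\begin{theorem}[Bogomolov, see {\cite[Theorem 3.4.1]{HL}}]\label{Bogo}
A torsion-free sheaf $E$ of rank $r$ on a smooth projective surface, slope semistable for an ample class, satisfies $2r\ch_2(E)\leq c_1(E)^2$.
\end{theorem}

\begin{theorem}[Lazarsfeld {\cite[Exercise 4.12]{Laz}}, see also \cite{HLU}]\label{Laza}
A smooth complete intersection curve of type $2\leq b_1\leq\cdots\leq b_c$ has gonality at least $(b_1-1)b_2\cdots b_c$.
\end{theorem}

We also recall two elementary facts. Gonality does not increase when a curve is replaced by its image under a non-constant map. And if $\tau$ is an automorphism of a smooth projective curve and $\varphi$ is a rational function on it, then
\begin{equation}\label{fix}
\varphi\circ\tau\neq\varphi\quad\Longrightarrow\quad\#\mathrm{Fix}(\tau)\leq2\deg\varphi.
\end{equation}
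Indeed, after a M\"obius transformation $\varphi$ is finite on $\mathrm{Fix}(\tau)$, and then $\varphi\circ\tau-\varphi$ vanishes there.

\section{The surfaces $X_I$ and the invariants of a curve}

Let $a_1,\ldots,a_n$ be distinct complex numbers. Put $\ell_i(q)=q(a_i)$, and let $L_i\subseteq\PP^2$ be the line $\ell_i=0$. Any three of the forms $\ell_i$ are independent. For $I\subseteq\{1,\ldots,n\}$ with $|I|\geq3$, embed $\PP^2$ in $\PP^{|I|-1}$ by $(\ell_i)_{i\in I}$, and let $X_I$ be its preimage under $[x_i]\mapsto[x_i^k]$. We write $X=X_{\{1,\ldots,n\}}$, so that $X=X_{n,k}$ when $a_i=i$.

The plane is transversal to the coordinate strata. Hence $X_I$ is a smooth, and thus irreducible, complete intersection of $|I|-3$ hypersurfaces of degree $k$. At most two coordinates vanish at any of its points. If $H$ is the hyperplane class, then
$$N:=H^2=k^{|I|-3},\qquad K_{X_I}=\big((|I|-3)(k-1)-3\big)H.$$
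The map $\rho:X_I\to\PP^2$ is Galois with group $\mu_k^I/\mu_k$, it is \'etale away from the coordinate hyperplanes, and $\rho^*\OO(1)=\OO(k)$. Let $\sigma_i$ be the automorphism multiplying $x_i$ by $\zeta=\exp(2\pi\sqrt{-1}/k)$.

For a curve $C\subseteq X_I$ with normalization $\nu:\tilde C\to C$, let $d,g,\gamma$ be its degree, genus and gonality, so that $\gamma\leq d$. We define
$$s=\frac{2g-2}{d}+2\geq0,\qquad\theta=\frac{2g-2-K_{X_I}\cdot C}{d}=s+1-(|I|-3)(k-1).$$
For a curve $C'\subseteq X_{I'}$ the corresponding quantities are $N',d',g',\gamma',s',\theta'$. Adjunction and the Hodge index theorem give
\begin{equation}\label{hodge}
\theta d\leq C^2\leq d^2/N,\qquad\text{hence}\qquad d\geq\theta N.
\end{equation}

Let $\Phi$ be the increasing convex function on $[0,\infty)$ defined by
$$\Phi\big(c(k-1)+y\big)=(1+y)k^c\qquad(c\in\mathbb{Z}_{\geq0},\ 0\leq y\leq k-1).$$
Then $\Phi(s_n)=d_n$, $\Phi(2)\leq4$ and $\Phi(x)\geq k^{x/(k-1)}$. Moreover,
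\begin{equation}\label{phi}
\Phi(x+r)\leq(1+r)\Phi(x)\qquad(0\leq r\leq k-1).
\end{equation}
To see this, write $x=c(k-1)+a-1$ with $1\leq a\leq k$. If $a+r\leq k$, use $a+r\leq a(1+r)$. Otherwise use $a(1+r)-k(a+r-k+1)=(k-a)(k-1-r)\geq0$.

\section{Special curves and a symmetric differential}\label{special}

Given $r\geq2$ pairwise non-proportional linear forms on $\CC^2$, embed $\PP^1$ in $\PP^{r-1}$ by them and take the preimage under $[y_j]\mapsto[y_j^k]$. The result is a \emph{generalized Fermat curve of type $(k,r)$}. It is a smooth complete intersection of degree $k^{r-2}$ and genus $g_r$. For $r\geq3$ its gonality is $(k-1)k^{r-3}$. Here the lower bound is Theorem \ref{Laza}, and the upper bound follows from the map of degree $k^{r-3}$ onto a plane Fermat curve. All three invariants increase strictly with $r\geq3$.

\begin{lemma}\label{lines}
Let $n\geq4$, and let $C\subseteq X$ be a curve with $\rho(C)$ a line. Then $C$ is linearly isomorphic to a generalized Fermat curve of type $(k,r)$ with $r\geq m$. When $a_i=i$, the symmetric curves have $r=m$, and for $n\geq8$ they are the only ones.
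\end{lemma}

\begin{proof}
Sort the non-zero restrictions of the $\ell_i$ to $\rho(C)$ into $r$ proportionality classes. Coordinates in the same class are proportional on $C$, which gives the isomorphism. If $\rho(C)$ is some $L_i$, then $r=n-1>m$. Otherwise each class has at most two elements. Hence $r\geq m$, with equality exactly when $\rho(C)$ contains the points $(T-a_i)(T-a_j)$ for $\lfloor n/2\rfloor$ disjoint pairs $\{i,j\}$.

Let $a_i=i$. A line through two such points is defined over $\mathbb{Q}$. So the condition on $\{i,j\}$ reads either $i+j=c$, or $(i-b)(j-b)=c$ with $b,c\in\mathbb{Q}$ and $c\neq0$. In the first case there are $\lfloor n/2\rfloor$ pairs precisely for the values of $c$ defining the symmetric curves.

Consider the second case, with $n\geq8$. Each pair has a member in one of the two half-lines $|i-b|\geq\sqrt{|c|}$. There are at least four pairs and at most one unpaired index. Hence one half-line contains two consecutive paired indices $i,i+1$. Their partners differ by $|c|/|(i-b)(i+1-b)|$, which lies strictly between $0$ and $1$. This is impossible.
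\end{proof}

\begin{lemma}\label{conic}
Let $n\geq5$, and let $C\subseteq X$ be a curve with $\rho(C)=Q$. If $k=2$, then $C$ is a line $x_i=\pm(\alpha a_i+\beta)$. If $k\geq3$, then $d\geq\gamma\geq k^{m-2}$ and $g>g_m$.
\end{lemma}

\begin{proof}
On $C$ we have $x_i^k=(\alpha a_i+\beta)^2$. If $k$ is odd, then $x_i=y_i^2$ maps the curve $y_i^k=\alpha a_i+\beta$, of type $(k,n)$, birationally onto $\rho^{-1}(Q)$. The claim follows since $n>m$.

If $k$ is even, then $C$ is given by $x_i^{k/2}=\pm(\alpha a_i+\beta)$ for some choice of signs. For $k\geq4$ this curve has type $(k/2,n)$. Thus $d=(k/2)^{n-2}\geq k^{(n-2)/2}\geq2k^{m-2}$ and $\gamma\geq d/2$. Also
$$2g-2=d\big((n-2)(k/2-1)-2\big)\geq k^{m-2}\big((2m-3)(k-2)-4\big).$$
The right side exceeds $2g_m-2$ by $k^{m-2}((m-1)k-3m+2)>0$.
\end{proof}

The next lemma is the form of the argument of \cite{V}, \cite{GF2} and \cite{GF} that we need. We write $x^+=\max\{x,0\}$.

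\begin{lemma}\label{omega}
Let $B$ be a smooth projective curve and let $\psi:B\to\PP^2$ be non-constant, with image neither a line nor $Q$. If $e=\deg\psi^*\OO(1)$, then
$$\sum_{i=1}^n\sum_{P\in B}(\ord_P\ell_i-1)^+\leq4g(B)-4+4e.$$
In particular, a curve $C\subseteq X$ with $\rho(C)$ neither a line nor $Q$ has $s\geq s_n$.
\end{lemma}

\begin{proof}
Write $\psi$ as $q=q_0+q_1T+q_2T^2$, and put $W_{ab}=q_a\,dq_b-q_b\,dq_a$. Then
$$\omega=W_{02}^2-W_{01}W_{12}$$
is a section of $\psi^*\OO(4)\otimes(\Omega_B^1)^{\otimes2}$. It is the resultant of $q$ and $dq$ as binary quadratic forms, so it is invariant under $SL_2$.

Suppose that $\omega=0$. As $\psi(B)\neq Q$, on some disc $q$ has a simple root $\xi$ which is also a root of $dq$. Differentiating $q(\xi)=0$ shows that $\xi$ is constant. Then $\psi(B)$ is a line, a contradiction. So $\omega$ has $4g(B)-4+4e$ zeros.

At a given point $P$ at most two of the $\ell_i$ vanish. Using $SL_2$, we may assume that they are among $q_0,q_2$, up to scalars. Both terms of $\omega$ then have order at least $(\ord_Pq_0-1)^++(\ord_Pq_2-1)^+$. This proves the inequality.

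For $B=\tilde C$ we have $e=kd$ and $\ord_P\ell_i=k\ord_Px_i$. Therefore $n(k-1)d\leq4g-4+4kd$, that is, $s\geq s_n$.
\end{proof}

\section{Projections and the degree of a curve}\label{proj}

\begin{lemma}\label{step}
Let $|I|\geq4$, $i\in I$ and $I'=I\setminus\{i\}$. Let $C'\subseteq X_{I'}$ be the image of a curve $C\subseteq X_I$, and let $\delta\leq k$ be the degree of $C\to C'$.
\begin{itemize}
\item[(a)] We have $d=\delta d'$ and $0\leq s-s'\leq\delta-1$. In particular $\theta'\leq\theta+k-1$.
\item[(b)] Let $0<\lambda'\leq\min\{\gamma',d'/2\}$ and $\lambda=\min\{\gamma,\delta\lambda'\}$. Then $\lambda\leq\min\{\gamma,d/2\}$ and
$$\frac{\lambda}{\Phi(s+2\lambda/d)}\geq\frac{\lambda'}{\Phi(s'+2\lambda'/d')}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The cover $\tilde C\to\tilde C'$ is cyclic, induced by a subgroup of $\langle\sigma_i\rangle$. If $\delta>1$, then $x_i$ is not identically zero on $C$, and the ramification points are among its at most $d$ zeros. The ramification divisor has degree $d(s-s')$ by Riemann--Hurwitz, so (a) follows.

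(b) We have $\lambda\leq\delta\lambda'\leq d/2$ and $1\leq\lambda/\lambda'\leq k$. By \eqref{phi} it suffices to prove
\begin{equation}\label{goal}
(s+2\lambda/d)-(s'+2\lambda'/d')\leq\lambda/\lambda'-1.
\end{equation}
For $\lambda=\delta\lambda'$ this is (a), so assume $\lambda=\gamma$. Take a function $\varphi$ of degree $\gamma$ on $\tilde C$. Let $\epsilon$ be the order of its stabilizer in the Galois group, and let $B$ be the quotient of $\tilde C$ by this stabilizer. Then $\varphi$ descends to $B$ with degree $\gamma/\epsilon$. Hence $w:=\gamma/(\epsilon\lambda')\geq1$.

The ramification of $\tilde C\to B$ has degree at most $(\epsilon-1)d$. That of $B\to\tilde C'$ is the sum of $\#\mathrm{Fix}(\tau)$ over its non-trivial deck transformations $\tau$. By \eqref{fix} this sum is at most $(\delta/\epsilon-1)2\gamma/\epsilon$. Thus
$$d(s-s')\leq(\epsilon-1)d+2\gamma(\delta/\epsilon-1).$$
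So the left side of \eqref{goal} is at most
\[\epsilon-1+(w-1)\frac{2\lambda'}{d'}\leq\epsilon+w-2\leq\epsilon w-1=\lambda/\lambda'-1.\qedhere\]
\end{proof}

We now iterate Lemma \ref{step}, using \eqref{phi} for part (a). For any $I'\subseteq I$ with $|I'|\geq3$, and any $0<\lambda'\leq\min\{\gamma',d'/2\}$, the image $C'\subseteq X_{I'}$ of $C$ satisfies
\begin{equation}\label{tower}
\frac{d}{\Phi(s)}\geq\frac{d'}{\Phi(s')},\qquad\frac{\gamma}{\Phi(s)}\geq\frac{\lambda'}{\Phi(s'+2\lambda'/d')}.
\end{equation}
The choice $\lambda'=\gamma'/2$ and \eqref{phi} give
\begin{equation}\label{tower2}
\frac{\gamma}{\Phi(s)}\geq\frac{\gamma'}{4\Phi(s')}.
\end{equation}

\begin{proposition}\label{degree}
Every curve $C\subseteq X_I$ satisfies $d\geq\min\{\Phi(s),kN\}$.
\end{proposition}

\begin{proof}
If $\theta>k$, use \eqref{hodge}. Otherwise forget coordinates one by one, stopping as soon as $\theta'\geq1$. This happens at the latest when three are left. By Lemma \ref{step}(a) we have $1\leq\theta'\leq k$, so $\Phi(s')=\theta'N'\leq d'$. Now apply \eqref{tower}.
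\end{proof}

\begin{lemma}\label{moving}
Every divisor $D$ on $X_I$ with $h^0(D)\geq2$ has $D\cdot H\geq(1-1/k)N$.
\end{lemma}

\begin{proof}
Resolve the rational map given by a pencil in $|D|$ by a birational morphism $\pi:\hat X\to X_I$ with $\hat X$ smooth. Let $F$ be a connected component of a general fibre. It is smooth and nef with $F^2=0$, and $C=\pi(F)$ is a component of a member of $|D|$. As $K_{\hat X}-\pi^*K_{X_I}$ is effective, we get $2g-2=K_{\hat X}\cdot F\geq K_{X_I}\cdot C$. Thus $s\geq(|I|-3)(k-1)-1$. For $|I|\geq4$, Proposition \ref{degree} gives $d\geq(k-1)k^{|I|-4}$. The case $|I|=3$ is clear.
\end{proof}

\section{An inequality involving the gonality}\label{bog}

Let $S$ be a smooth projective surface with an ample class $H$, and put $N=H^2$. Let $Z\subseteq S\times\PP^1$ be a closed subscheme of pure dimension one, without embedded points, and finite over both factors. Let $d_Z,\gamma_Z,\kappa_Z$ be the degrees of the pullbacks of $H$, $\OO_{\PP^1}(1)$, $K_S$ on the cycle of $Z$.

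\begin{proposition}\label{kernel}
Let $M>0$ be such that $D\cdot H\geq M$ for all divisors $D$ on $S$ with $h^0(D)\geq2$. Let $b\geq0$ be an integer such that all but finitely many fibres of $Z\to S$ have length at most $b+1$. Put $l_0=\max\{b,\lfloor d_Z/M\rfloor\}$. Then
$$-2\chi(\OO_Z)-\kappa_Z\leq\frac{M}{N}d_Z+2\gamma_Z(2l_0-1)^+.$$
\end{proposition}

\begin{proof}
Let $p$ be the projection to $S$, and let $(l)$ denote the twist by $\OO_{\PP^1}(l)$. Define
$$E_l=\ker\big(H^0(\PP^1,\OO(l))\otimes\OO_S\to p_*\OO_Z(l)\big).$$
For $l\geq b$ this map is surjective outside a finite set, by Nakayama's lemma. Riemann--Roch gives $\ch_2(p_*\OO_Z(l))=\chi(\OO_Z)+l\gamma_Z+\kappa_Z/2$. So for $l\geq b$ the sheaf $E_l$ has rank $l+1$, and
\begin{equation}\label{chern}
c_1(E_l)\cdot H=-d_Z,\qquad2\ch_2(E_l)\geq-2\chi(\OO_Z)-\kappa_Z-2l\gamma_Z.
\end{equation}

Let $F\subseteq E_{l_0}$ be the first step of the Harder--Narasimhan filtration for the slope $\mu=c_1\cdot H/\mathrm{rank}$. Then $\mu(F)\geq-d_Z/(l_0+1)>-M$. The generic fibre $V$ of $F$ is a non-zero space of binary forms of degree $l_0$ over $\CC(S)$.

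We claim that these forms have no common factor. Suppose that $R$ is an irreducible common factor, of degree $\beta\geq1$. It defines a prime divisor of $S\times\PP^1$, whose class we write as $\OO_S(D)\boxtimes\OO(\beta)$. Then $F\subseteq\OO_S(-D)^{\oplus(l_0-\beta+1)}$. Hence $D\cdot H\leq-\mu(F)<M$, and so $h^0(D)\leq1$. By the K\"unneth formula, $R$ may be taken to have complex coefficients, and it is therefore linear. It is not a zero divisor on $\OO_Z$. So for any other complex linear form $R'$, the sheaf $(R'/R)F\cong F$ lies in $E_{l_0}$, and hence in $F$ by maximality. But $V$ cannot be stable under multiplication by a non-constant ratio $R'/R$. This proves the claim.

Put $l=(2l_0-1)^+\geq l_0$. Two coprime binary forms of degree $l_0\geq1$ generate all forms of degree $2l_0-1$. Hence multiplication
$$F\otimes H^0(\PP^1,\OO(l-l_0))\to E_l$$
is generically surjective, and the same is clear when $l_0=0$. As $F$ is semistable, all Harder--Narasimhan factors $G_j$ of $E_l$ have slope at least $\mu(F)>-M$. Their slopes are at most $0$, because $E_l\subseteq\OO_S^{\oplus(l+1)}$. Theorem \ref{Bogo} and the Hodge index theorem give
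$$2\ch_2(E_l)\leq\sum_j\frac{(c_1(G_j)\cdot H)^2}{N\,\mathrm{rank}(G_j)}\leq\frac MN\sum_j\big(-c_1(G_j)\cdot H\big)=\frac MNd_Z.$$
Comparing with \eqref{chern} finishes the proof.
\end{proof}

\begin{lemma}\label{gon}
Let $\eta=1-1/k$. A curve $C\subseteq X_I$ with $\theta\geq2$ satisfies
$$\gamma\geq\frac{\eta N}{4}\left(\theta+\frac{2\gamma}{d}-\eta\right)\geq\frac N8.$$
\end{lemma}

\begin{proof}
Take $\varphi:\tilde C\to\PP^1$ of degree $\gamma$, and let $Z$ be the image of $(\nu,\varphi)$. Since $\chi(\OO_Z)\leq1-g$, we have $-2\chi(\OO_Z)-\kappa_Z\geq\theta d$. By Lemma \ref{moving} we can apply Proposition \ref{kernel} with $M=\eta N$ and $b=0$. As $d\geq M$ by \eqref{hodge}, we get $\theta d\leq\eta d+2\gamma(2d/M-1)$. This rearranges to the first inequality. The second follows from $1/2\leq\eta\leq1$.
\end{proof}

\section{Translates of a curve of low gonality}\label{trans}

We first bound the Euler characteristic of a thickened curve. The bound does not depend on the singularities.

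\begin{lemma}\label{thick}
Let $Z_0$ be a curve of genus $g$ in a smooth projective threefold $Y$, and let $f\geq2$. Let $\mathcal{I}$ be the ideal of functions vanishing to order at least $f$ at every point of $Z_0$. Then
$$\chi(\OO_Y/\mathcal{I})\leq\binom{f+1}{2}(1-g)+\binom{f+1}{3}(K_Y\cdot Z_0-2g+2).$$
\end{lemma}

\begin{proof}
The ideal $\mathcal{I}$ is the $f$-th symbolic power of the ideal of $Z_0$, so $\OO_Y/\mathcal{I}$ has no embedded points. By GAGA we may use holomorphic functions and the classical topology.

Let $\psi:B\to Z_0$ be the normalization, let $V=\psi^*\Omega^1_Y$, and let $\mathfrak{m}$ be the ideal of the graph of $\psi$ in $B\times Y$. Then $\mathcal{P}_f=\OO_{B\times Y}/\mathfrak{m}^f$ is a vector bundle on $B$, with graded pieces $S^jV$ for $0\leq j<f$. Differentiation along $B$ gives a $\CC$-linear map of sheaves
$$\mathcal{P}_f\to\mathcal{P}_{f-1}\otimes\Omega^1_B.$$
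It is surjective because holomorphic germs have primitives. Let $\mathcal{K}$ be its kernel. The bundle $S^jV$ has rank $\binom{j+2}{2}$ and degree $\binom{j+2}{3}\deg V$, so
$$\chi(S^jV)-\chi(S^{j-1}V\otimes\Omega^1_B)=(j+1)(1-g)+\binom{j+1}{2}(\deg V-2g+2),$$
where $S^{-1}V=0$. Summing over $0\leq j<f$ shows that $\chi(\mathcal{K})$ equals the asserted bound.

Pullback of functions from $Y$ defines a map $\OO_Y/\mathcal{I}\to\psi_*\mathcal{K}$, which is injective. It is surjective at the smooth points of $Z_0$. Indeed, take coordinates $y=(y_1,y_2,y_3)$ with $\psi(z)=(z,0,0)$. A germ $G(z,y)$ with $\partial G/\partial z\in\mathfrak{m}^{f-1}$ is congruent to $G(y_1,y)$ modulo $\mathfrak{m}^f$.

The cokernel thus has finite support, and so it has no higher cohomology. As $\psi$ is finite, the long exact sequence gives $\chi(\OO_Y/\mathcal{I})\leq\chi(\mathcal{K})$.
\end{proof}

For the next two statements, fix an integer $h\geq8$ and put $u=8h^3$. Let $C\subseteq X_I$ be a curve with $\theta\geq-h$ which lies in no coordinate hyperplane. Choose $\varphi:\tilde C\to\PP^1$ of degree $\gamma$, and let $Z_0\subseteq Y=X_I\times\PP^1$ be the image of $(\nu,\varphi)$. The $\sigma_i$ act on $Y$ through the first factor.

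\begin{lemma}\label{star}
\begin{itemize}
\item[(a)] If $\sigma_iC\neq C$ for at least $u$ indices $i$, then $d\geq N/(64h^2)$.
\item[(b)] If $\sigma_iZ_0\neq Z_0$ for at least $u$ indices $i$, then $\gamma\geq\min\{d,N/2\}/(512h^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $f=2h$, so that $u=f^3$. We begin with (b). Choose $u$ indices as in the statement. Let $Z_1,\ldots,Z_w$ be the distinct curves among the corresponding $\sigma_iZ_0$, so that $w\leq u$. Let $J_a$ be the set of chosen indices giving $Z_a$. On the normalization $\psi_a:\tilde Z_a\to Z_a$, let $\Delta_a$ be the maximum of the divisors of the $x_i$ with $i\in J_a$. At most two coordinates vanish at a point, so
$$\sum_a\deg\Delta_a\geq\sum_a|J_a|d/2=ud/2.$$

Suppose that $i\in J_a$ and that $x_i$ has order $v>0$ at $P\in\tilde Z_a$. The maps $\psi_a$ and $\sigma_i^{-1}\psi_a$ agree modulo the $v$-th power of a local parameter at $P$, and the second has image $Z_0$. By Taylor's formula, the ideal $\mathcal{I}$ of Lemma \ref{thick} therefore pulls back into $\OO_{\tilde Z_a}(-f\Delta_a)$.

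Let $Z$ be defined by $\mathcal{I}_Z=\mathcal{I}\cap\bigcap_{a=1}^w\mathcal{I}_{Z_a}$. It has no embedded points. With $A=\binom{f+1}{2}+w\leq2u$ we have
$$d_Z=Ad,\qquad\gamma_Z=A\gamma,\qquad\kappa_Z=A\,K_{X_I}\cdot C.$$
The sheaf $\mathcal{I}/\mathcal{I}_Z$ embeds in $\bigoplus_a\psi_{a*}\OO(-f\Delta_a)$ with cokernel of finite length. Also $K_Y\cdot Z_0-2g+2=-\theta d-2\gamma$. Lemma \ref{thick} now gives
$$\chi(\OO_Z)\leq A(1-g)-\binom{f+1}{3}\theta d-fud/2.$$
Since $A+2\binom{f+1}{3}=w+f(f+1)(2f+1)/6\leq3u/2$ and $\theta\geq-h$, we obtain
$$-2\chi(\OO_Z)-\kappa_Z\geq\left(A+2\binom{f+1}{3}\right)\theta d+fud\geq hud/2.$$

Each component of $Z_{\mathrm{red}}$ maps birationally onto its image in $X_I$. So Proposition \ref{kernel} applies with $b=A-1$ and, by Lemma \ref{moving}, with $M=N/2$. Here $l_0\leq Ad/\min\{d,N/2\}$, and we get
$$\frac{hud}{2}\leq2ud+\frac{16u^2\gamma d}{\min\{d,N/2\}}.$$
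As $h/2-2\geq h/4$, this proves (b).

For (a), define distinct translates $C_1,\ldots,C_w$ of $C$ and divisors $\Delta_a$ in the same way. The same local argument, applied to an equation of $C$, gives $C\cdot C_a\geq\deg\Delta_a$. By \eqref{hodge} we have $C_a^2=C^2\geq-hd$. Hence $D=fC+\sum_aC_a$ satisfies
$$D^2\geq fud-(f^2+u)hd\geq hud/2,\qquad D\cdot H\leq2ud.$$
The Hodge index inequality $ND^2\leq(D\cdot H)^2$ gives (a).
\end{proof}

\begin{proposition}\label{rigid}
Let $\Gamma=\rho(C)$ have degree $e$. If $\gamma<N/(2^{15}h^4)$, then $2g(\Gamma)-2\leq ue$.
\end{proposition}

\begin{proof}
If $u$ of the $\sigma_i$ moved $C$, they would also move $Z_0$, and the two parts of Lemma \ref{star} would contradict the hypothesis. So there is $I'\subseteq I$ with $3\leq|I'|\leq u$ such that $\sigma_iC=C$ for all $i\in I\setminus I'$. These $\sigma_i$ generate the Galois group of $X_I\to X_{I'}$, which acts faithfully on $C$. Hence $C$ has degree $N/N'$ over its image $C'\subseteq X_{I'}$.

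We claim that $I'$ can be chosen with $\theta'<2$. If $d<N$, then $d'<N'$, and \eqref{hodge} gives $\theta'<1$. If $d\geq N$, then Lemma \ref{star}(b) shows that fewer than $u$ of the $\sigma_i$ move $Z_0$. We then choose $I'$ so that $\sigma_iZ_0=Z_0$ for all $i\in I\setminus I'$. The function $\varphi$ descends to $C'$, so $\gamma'/N'\leq\gamma/N<1/8$. Lemma \ref{gon} gives $\theta'<2$, as claimed.

It follows that $2g'-2=\big(\theta'+(|I'|-3)(k-1)-3\big)d'\leq ukd'$. The map $C'\to\Gamma$ has degree $kd'/e$, and we conclude by Riemann--Hurwitz.
\end{proof}

On the other hand, a plane curve satisfying this bound is almost transversal to most of the lines $L_i$. This forces the cover above it to be large.

\begin{proposition}\label{inertia}
Let $C\subseteq X$ be a curve whose image $\Gamma=\rho(C)$, of degree $e$, is neither a line nor $Q$. If $2g(\Gamma)-2\leq ue$ for some $u\geq0$, then $\gamma\geq k^{2n/3-8u-21}$.
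\end{proposition}

\begin{proof}
Call an index $i$ \emph{bad} if $\sum_{P\in\tilde\Gamma}(\ord_P\ell_i-1)^+\geq e/4$, or if $L_i$ passes through a point of $\Gamma$ of multiplicity greater than $e/2$. By B\'ezout's theorem there is at most one such point. Together with Lemma \ref{omega}, this shows that at most $8u+18$ indices are bad.

Let $i$ be an index which is not bad. The multiple zeros of $\ell_i$ on $\tilde\Gamma$ account for less than $e/2$ of its $e$ zeros. So $\ell_i$ has more than $e/2$ simple zeros, and two of them have distinct images in $\PP^2$.

For $P\in\tilde\Gamma$ put $v_P=(\ord_P\ell_j)_j\in\mathbb{Z}^n$. This vector has at most two non-zero entries. Fix a prime $p$, and let $W\subseteq\mathbb{F}_p^n$ be the annihilator of all the $v_P$. Form a graph on $\{1,\ldots,n\}$ by joining two indices when some $v_P$ is non-zero modulo $p$ at both. On each connected component, an element of $W$ is determined by any one coordinate.

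Again let $i$ be not bad, and consider the two simple zeros found above. If one of their vectors reduces modulo $p$ to the $i$-th basis vector, then $W$ vanishes on the component of $i$. Otherwise $i$ has two distinct neighbours. So a component on which $W$ is non-zero either has at least three vertices or consists of bad indices. Therefore $\dim W\leq n/3+8u+18$.

This holds for every prime $p$ dividing $k$. Hence the $v_P$ generate a subgroup of $(\mathbb{Z}/k)^n$ of order at least $k^{2n/3-8u-18}$. So the elements $\tau_P=(\zeta^{\ord_P\ell_j})_j$ generate a subgroup $G\subseteq\mu_k^n/\mu_k$ with $|G|\geq k^{2n/3-8u-19}$.

The element $\tau_P$ is the local monodromy at $P$ of the abelian cover $\tilde C\to\tilde\Gamma$. So $G$ lies in the Galois group of this cover, and $\tau_P$ fixes all the points above $P$. There are at least $|G|/k$ such points. Take $\varphi$ of degree $\gamma$ on $\tilde C$. If $\varphi$ is invariant under $G$, then $\gamma\geq|G|$. If not, \eqref{fix} gives $2\gamma\geq|G|/k$. In both cases $\gamma\geq|G|/k^2$.
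\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{alln}]
We have $d_n\leq k^{m-2}$, and $(s_n-2)d_n\leq2g_m-2$ when $s_n\geq2$. So Lemmas \ref{lines} and \ref{conic} give the bounds for non-trivial curves above a line or above $Q$. Any other curve $C$ has $s\geq s_n$ by Lemma \ref{omega}. Proposition \ref{degree} gives $d\geq d_n$, and the genus bound follows from $2g-2=(s-2)d$.

For even $n$ the genus bound reads $g\geq g_m$. This also holds when $s_n<2$, since then $g_m=0$. The symmetric curves attain it.

It remains to bound the gonality of $C$. If $\theta\geq2$, Lemma \ref{gon} gives $\gamma\geq k^{n-3}/8\geq d_n/20$. Otherwise forget coordinates one by one, stopping as soon as $\theta'\geq2$ or only three are left. By \eqref{tower} it suffices to find $0<\lambda'\leq\min\{\gamma',d'/2\}$ with
$$\Phi(s'+2\lambda'/d')\leq20\lambda'.$$
If three coordinates are left and $\theta'<2$, then $s'<1$, and $\lambda'=1/2$ works.

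In the remaining case, $2\leq\theta'<k+1$. Take $\lambda'=\min\{\gamma',d'/2\}$ and put $y=\theta'+2\lambda'/d'\in[2,k+2]$. Then
$$\Phi(s'+2\lambda'/d')=N'\Phi(y-1),\qquad\lambda'\geq\eta(y-\eta)N'/4.$$
The inequality is Lemma \ref{gon} if $\lambda'=\gamma'$. If $\lambda'=d'/2$, it follows from \eqref{hodge}, which gives $\lambda'\geq(y-1)N'/2\geq yN'/4$.

So we need $\Phi(y-1)\leq5\eta(y-\eta)$ on $[2,k+2]$. By convexity it is enough to check the endpoints. At $y=2$ the left side is $2$ and the right side is at least $15/4$. At $y=k+2$ the left side is $k\Phi(2)\leq4k$ and the right side is $5(k-k^{-2})\geq35k/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose that $\Gamma=\rho(C)$ is neither a line nor $Q$. Lemma \ref{omega} gives $\Phi(s)\geq k^{n/2-2}$. Put $h=t(k-1)$ and $u=8h^3\leq n/64$. Forget coordinates one by one, stopping as soon as the image $C'\subseteq X_{I'}$ has $\theta'\geq-h$. We claim that
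$$\gamma'\leq4k^{3-t/2}N'.$$
If no coordinate was forgotten, this holds because $N'=k^{n-3}$ and $n\geq2t$. Otherwise $\theta'<-h+k-1$. Then $s'<(|I'|-2-t)(k-1)$, so $\Phi(s')\leq k^{1-t}N'$, and the claim follows from \eqref{tower2}.

Since $k-1\leq k^2/4$ and $t\geq100$, we have
$$k^{t/2-3}(k-1)^{-4}\geq2^8k^{t/2-11}\geq2^{t/2-3}>2^{17}t^4.$$
Hence $\gamma'<N'/(2^{15}h^4)$. As $\Gamma$ is not a line, $C'$ lies in no coordinate hyperplane. Proposition \ref{rigid} applied to $C'$ gives $2g(\Gamma)-2\leq u\deg\Gamma$. Proposition \ref{inertia} applied to $C$ then gives
$$\gamma\geq k^{13n/24-21}>k^{(n+t)/2},$$
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For curves above a line or above $Q$, use Lemmas \ref{lines} and \ref{conic}. By Theorem \ref{class} with $t=100$, any other curve has $d\geq\gamma>k^{n/2+50}>2k^{m-2}$. By Lemma \ref{omega} it also satisfies
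\[2g-2\geq(s_n-2)d>2(s_n-2)k^{m-2}\geq2g_m-2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
The symmetric curves on $X_{2r-2,k}$ are non-trivial and have genus $g_{r-1}\leq g$ (note that $g_2=0$). Since $g_r\geq1$, we have $s_{2r}\geq2$. So for $n\geq2r$ we get $(s_n-2)d_n\geq(s_{2r}-2)d_{2r}=2g_r-2$, and Theorem \ref{alln} applies. The last assertion follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ffield}]
A sequence violating the first assertion maps the curve with function field $K$ onto a non-trivial curve of $X_{n,k}$. This image has gonality at most $\gamma$. Theorem \ref{alln} gives $20\gamma\geq d_n\geq k^{n/2-2}$, a contradiction.

For the second assertion, $x_j^k=(\alpha j+\beta)^2-b$ is quadratic in $j$. So there is $\lambda\in K^*$ with $\lambda x_j\in\CC$ for all $j$. Comparing coefficients, we find that $\lambda^k\alpha^2\neq0$ and $\lambda^k\alpha\beta$ are complex numbers. Hence $\lambda^k=\mu^2$ with $\mu\alpha\in\CC^*$, and then $\mu\beta\in\CC$. Thus all the $\mu y_j$ are complex numbers.
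\end{proof}

\begin{remark}\label{ico}
The choice $a_i=i$ was used only to identify the extremal curves. Theorem \ref{class} and the lower bounds in Theorems \ref{main} and \ref{alln} hold for arbitrary distinct $a_i$. In that generality Theorem \ref{main} does not extend to all odd $n\geq5$. Let $\xi$ be a primitive fifth root of unity and let $a_j=\xi^{2j}$ for $1\leq j\leq5$. The classical icosahedral quadratics $x_j=\xi^{4j}(\xi^jy^2+yz-\xi^{-j}z^2)$ satisfy
$$x_j^3=(3y^5z-z^6)a_j^2-5y^3z^3a_j+(y^6+3yz^5).$$
So for $(n,k)=(5,3)$ they parametrize a conic on $X$. It has degree $2=d_5$ and genus $0<g_3$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{All} D. Allison, \emph{On square values of quadratics}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 381--383.
\bibitem{BM} A. Bayer, E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014), 707--752.
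\bibitem{BH} B. Bolognese, J. Huizenga, Y. Lin, E. Riedl, B. Schmidt, M. Woolf, X. Zhao, \emph{Nef cones of Hilbert schemes of points on surfaces}, Algebra Number Theory 10 (2016), arXiv:1509.04722.
\bibitem{BB} J. Browkin, J. Brzezinski, \emph{On sequences of squares with constant second differences}, Canad. Math. Bull. 49 (2006), 481--491.
\bibitem{CCZ} N. Chen, B. Church, J. Zhao, \emph{Curves on complete intersections and measures of irrationality}, arXiv:2406.12101.
\bibitem{FT} J. Friedman, J.-P. Tillich, \emph{Generalized Alon--Boppana theorems and error-correcting codes}, SIAM J. Discrete Math. 19 (2005), 700--718.
\bibitem{GF} N. Garcia-Fritz, \emph{Quadratic sequences of powers and Mohanty's conjecture}, Int. J. Number Theory 14 (2018), arXiv:1610.05340.
\bibitem{GF2} N. Garcia-Fritz, \emph{Sequences of powers with second differences equal to two and hyperbolicity}, Trans. Amer. Math. Soc. 370 (2018), 3441--3466.
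\bibitem{GU} N. Garcia-Fritz, G. Urz\'ua, \emph{Families of explicit quasi-hyperbolic and hyperbolic surfaces}, Math. Z. 296 (2020), arXiv:1804.07671.
\bibitem{HLU} J. Hotchkiss, C. C. Lau, B. Ullery, \emph{The gonality of complete intersection curves}, J. Algebra 560 (2020), 579--608.
\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.
\bibitem{Laz} R. Lazarsfeld, \emph{Lectures on linear series}, in Complex algebraic geometry, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 161--219.
\bibitem{Moh} S. P. Mohanty, \emph{On consecutive integer solutions for $y^2-k=x^3$}, Proc. Amer. Math. Soc. 48 (1975), 281--285.
\bibitem{V} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. 270 (2000), 261--274.
\end{thebibliography}

\end{document}
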